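# A short proof of the Hurewicz theorem in homotopy type theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Christensen and Scoccola proved in homotopy type theory that $\pi_n(X)^{ab}\otimes A\cong\tilde H_n(X;A)$, naturally, for every $n\ge1$, every pointed $(n-1)$-connected type $X$ and every abelian group $A$. We give a short proof. After mapping into an Eilenberg–Mac Lane space, each map in the colimit that defines homology becomes the operation of looping a pointed map. One elementary lemma about looping then shows both that the colimit is constant and that its first term is the tensor product.

## 1. Introduction

We work in the type theory of [HoTT], without choice, excluded middle or Whitehead's principle. As in [G, CS], the reduced homology of a pointed type $X$ is

$$\tilde H_n(X;A)=\operatorname{colim}\bigl(\pi_{n+1}(X\wedge K(A,1))\to\pi_{n+2}(X\wedge K(A,2))\to\cdots\bigr).\tag{1}$$

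The maps in this sequence are recalled in Section 4.

**Theorem.** *Let $n\ge1$. There is a homomorphism*
$$\pi_n(X)^{ab}\otimes A\longrightarrow\tilde H_n(X;A),$$
*natural in the pointed type $X$ and the abelian group $A$, which is an isomorphism whenever $X$ is $(n-1)$-connected.*

### Previous work

For topological spaces the result goes back to Hurewicz. In homotopy type theory it is due to Christensen and Scoccola [CS, Theorem 3.12 and §3.3], and theirs is the only proof I know in this generality. Ljungström and Pujet [LP] treat the Hurewicz theorem for CW complexes and cellular homology, which does not cover arbitrary types.

The proof in [CS] has two parts. The first constructs a pairing $\pi_nX\times\pi_mY\to\pi_{n+m}(X\wedge Y)$ and shows, by mapping into Eilenberg–Mac Lane spaces, that it is a tensor product in the lowest degree. The second uses the Freudenthal suspension theorem to show that the maps in (1) are isomorphisms.

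Some ingredients have since become easier. Wärn [W, §3] gave a direct method for delooping maps, and sketched a short construction of cup products from it [W, §4.3]. A lemma of Cavallo removes many coherence problems for pointed maps and smash products; see [L, §4].

### What is new

The new step is to dualize the maps in (1) themselves. Lemma 4 says that composing with the standard map $X\wedge\Omega Y\to\Omega(X\wedge Y)$ corresponds, under currying, to applying $\Omega$. The two parts of the theorem then become the two cases, $k=1$ and $k\ge2$, of one delooping lemma. This has the following effect.

| Used in [CS] | Used here |
|---|---|
| A pairing on iterated loop spaces, built with magmas (2.20–2.28) | A single loop in $Y$ and one additivity check (Lemma 5) |
| A separate stabilization argument (3.11), using Freudenthal, the symmetry of $\wedge$, and its interaction with truncation and suspension (2.39–2.44) | One identity (Lemma 4) |
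| The Yoneda lemma for 1-coherent categories (§2.2) | Not needed |
| The natural smash adjunction, imported from [vD] | Currying, with no naturality (Lemma 1) |
| The classification of maps between Eilenberg–Mac Lane spaces, imported from [BDR] and extended using connected covers (§2.3, 2.23) | A direct argument (Lemma 3) |

The idea of testing against Eilenberg–Mac Lane spaces is kept from [CS]. Lemmas 1–3 are known, but we prove them in full. The only outside inputs are basic facts from [HoTT] and the Eilenberg–Mac Lane spaces that occur in the statement. The other main result of [CS], on smash products, follows as Corollary 7.

## 2. Conventions and inputs

Base points are written $x_0,y_0,\dots$. A pointed map $f:X\to_*Z$ comes with a path $f_0:f(x_0)=z_0$, and $\Omega f(p)=f_0^{-1}\cdot\mathrm{ap}_f(p)\cdot f_0$. An equation between pointed maps always means equality as pointed maps.

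We write $Z^X$ for the type $X\to_*Z$, pointed by the constant map, and $\mathrm{ev}_x:Z^X\to_*Z$ for evaluation at $x$. We put $\pi_1Z=\|\Omega Z\|_0$ and $\pi_{k+1}Z=\pi_k\Omega Z$. A *loop space* is a pointed type with a pointed equivalence to some $\Omega V$.

The type of pairs $(z,\ e:z=z_0)$ is contractible. To *contract* such a pair is to replace it by $(z_0,\mathrm{refl})$.

We use freely that $\Omega$ is a functor which lowers connectivity and truncation level by one, that $\pi_k$ preserves products, and that $\pi_k$ is abelian for $k\ge2$. We also use three facts.

**(F1)** By function extensionality, a path $f=g$ in $Z^X$ amounts to a homotopy $H:\prod_x f(x)=g(x)$ with $H(x_0)=f_0\cdot g_0^{-1}$. Taking $f$ and $g$ constant gives a pointed equivalence
$$\theta:\Omega(Z^X)\simeq(\Omega Z)^X,\qquad\theta(r)(x)=\Omega\mathrm{ev}_x(r).$$

**(F2)** [HoTT, Lemmas 7.5.11 and 8.6.1] Let $k\ge0$ and $j\ge-2$. If $W$ is pointed and $(k-1)$-connected, and $P$ is a family of $(k+j)$-types over $W$, then the fibres of evaluation $\prod_wP(w)\to P(w_0)$ are $j$-types. In particular, $Z^W$ is a $j$-type when $Z$ is a pointed $(k+j)$-type.

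**(F3)** [LF; see also vD, §4.2] For an abelian group $A$ and $i\ge1$, the Eilenberg–Mac Lane space $K(A,i)$ is a pointed $(i-1)$-connected $i$-type. There are pointed equivalences $s_i:K(A,i)\simeq\Omega K(A,i+1)$ and an isomorphism $A\cong\pi_1K(A,1)$, all natural in $A$.

The construction in [LF] uses Freudenthal's theorem, and [W] gives one that does not. We make no further use of that theorem.

As in [CS], the smash product $X\wedge Y$ is the pushout of $X\times Y\leftarrow Y+X\to1+1$. It has points $x\wedge y$, $\mathsf l$, $\mathsf r$ and paths
$$\mathsf{gl}_y:x_0\wedge y=\mathsf l,\qquad\mathsf{gr}_x:x\wedge y_0=\mathsf r,$$
and it is pointed by $x_0\wedge y_0$. To define $u\wedge v$ for pointed maps $u,v$, we may assume by path induction that both are pointed by $\mathrm{refl}$. Then $u\wedge v$ sends each constructor to the corresponding one. It is an equivalence if $u$ and $v$ are.

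## 3. Three lemmas on pointed maps

The first lemma is the underlying equivalence of the adjunction in [vD, §4.3]. The deduction of connectivity from it follows [CS, Corollary 2.32].

**Lemma 1 (currying).** *There is an equivalence*
$$(X\wedge Y\to_*Z)\simeq(Y\to_*Z^X),\qquad f\mapsto\hat f,$$
*with $\hat f(y)(x)=f(x\wedge y)$. Consequently, if $X$ is $(n-1)$-connected and $Y$ is $(m-1)$-connected, with $n,m\ge1$, then $X\wedge Y$ is $(n+m-1)$-connected.*

*Proof.* By (F1), an element of $Y\to_*Z^X$ consists of a function $F:X\times Y\to Z$ and
$$\lambda:\prod_yF(x_0,y)=z_0,\qquad\rho:\prod_xF(x,y_0)=z_0,\qquad\rho_{x_0}=\lambda_{y_0}.\tag{2}$$
By the universal property of the pushout, an element of $X\wedge Y\to_*Z$ consists of such an $F$, points $l,r:Z$, and
$$\lambda:\prod_yF(x_0,y)=l,\qquad\rho:\prod_xF(x,y_0)=r,\qquad e:F(x_0,y_0)=z_0.$$
Replace $e$ by the equivalent datum $\lambda_{y_0}^{-1}\cdot e:l=z_0$, and contract it together with $l$. Next adjoin a path $q:r=z_0$ and a proof of $\rho_{x_0}\cdot q=\lambda_{y_0}$. These two data form a contractible type, since concatenation with $\rho_{x_0}$ is an equivalence. Contracting $(r,q)$ now leaves (2), and $F$ has not changed.

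For the consequence, let $Z=\|X\wedge Y\|_{n+m-1}$. By (F2), $Z^X$ is an $(m-1)$-type, and so $Y\to_*Z^X$ is a proposition. Hence the truncation map $X\wedge Y\to_*Z$ equals the constant map. By truncation induction, $Z$ is contractible. ∎

The second lemma is Cavallo's, together with its form for smash products [L, §4].

**Lemma 2 (checking on points).** *Let $T$ be a loop space. Two pointed maps $W\to_*T$ that agree at every $w:W$ are equal. Two pointed maps $X\wedge Y\to_*T$ that agree at every $x\wedge y$ are equal.*

*Proof.* By univalence, take $T=\Omega V$. For $t:T$, concatenation with $t$ is a pointed equivalence $(T,\mathrm{refl})\simeq(T,t)$. Looping it gives $e_t:\Omega T\simeq(t=t)$.

Let $f,g:W\to_*T$ agree pointwise. By function extensionality and path induction, we may assume that they have the same underlying function. Put $c=e_{f(w_0)}^{-1}(f_0\cdot g_0^{-1})$. The homotopy $H(w)=e_{f(w)}(c)$ satisfies the condition in (F1), so $f=g$.

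Now let $f,g:X\wedge Y\to_*T$ agree at every $x\wedge y$. The first claim gives $\hat f(y)=\hat g(y)$ for all $y$. Since $T^X$ is a loop space by (F1), it then gives $\hat f=\hat g$. Hence $f=g$. ∎

The third lemma is a special case of Wärn's results [W, §3], and we adapt his argument. In this case looping is evaluation of sections of a covering space, that is, of a family of sets.

**Lemma 3 (delooping).** *Let $k\ge1$, let $W$ be pointed and $(k-1)$-connected, and let $Z$ be a pointed $k$-type. The map*
$$\Omega:(W\to_*Z)\longrightarrow(\Omega W\to_*\Omega Z)$$
*is an equivalence if $k\ge2$. If $k=1$, it is an embedding whose image consists of the maps that preserve concatenation. Consequently, for all $k\ge1$,*
$$\pi_k:(W\to_*Z)\longrightarrow\operatorname{Hom}(\pi_kW,\pi_kZ)$$
*is an equivalence.*

*Proof.* For $w:W$ put
$$P(w)=\sum_{z:Z}\bigl((w_0=w)\to(z_0=z)\bigr).$$
A section of $P$ is a function $f:W\to Z$ with an element of $\prod_w\bigl((w_0=w)\to(z_0=f(w))\bigr)$. By path induction, the latter amounts to a path $z_0=f(w_0)$. So we have an equivalence
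$$S:(W\to_*Z)\simeq\prod_wP(w),\qquad S(f)(w)=\bigl(f(w),\ q\mapsto f_0^{-1}\cdot\mathrm{ap}_f(q)\bigr).$$

Given $(z,t):P(w_0)$, adjoin the contractible pair $(e:z_0=z,\ t(\mathrm{refl})=e)$ and then contract $(z,e)$. What remains is a pointed map $\Omega W\to_*\Omega Z$. So we also have an equivalence
$$I:(\Omega W\to_*\Omega Z)\simeq P(w_0),\qquad I(g)=(z_0,g).$$
Transport along $f_0$ gives $S(f)(w_0)=I(\Omega f)$. Thus $\Omega$ is identified with evaluation of sections of $P$ at $w_0$.

By (F2), $\Omega W\to_*\Omega Z$ is a set. Since $W$ is connected, every $P(w)$ is therefore a set. By (F2) again, evaluation is an embedding, and it is an equivalence if $k\ge2$.

Let $k=1$. Every $\Omega f$ preserves concatenation. Conversely, suppose that $g:\Omega W\to_*\Omega Z$ does. Let $Q(w)\subseteq P(w)$ consist of the pairs $(z,t)$ such that
$$t(p\cdot q)=g(p)\cdot t(q)\qquad\text{for all }p:\Omega W\text{ and }q:w_0=w.$$
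This condition is a proposition because $Z$ is a $1$-type. The element $I(g)$ lies in $Q(w_0)$. If $I(g')$ also does, then taking $q=\mathrm{refl}$ and using Lemma 2 gives $g'=g$. So $Q(w_0)$ is contractible, and by connectedness so is every $Q(w)$. The centres form a section of $P$ with value $I(g)$ at $w_0$. Hence $g$ is in the image of $\Omega$.

For the last claim, first let $k=1$. Then $\Omega Z$ is a set, so pointed maps $\Omega W\to_*\Omega Z$ that preserve concatenation are the same as homomorphisms $\pi_1W\to\pi_1Z$. For $k\ge2$, use $\pi_kf=\pi_{k-1}(\Omega f)$ and induction. ∎

## 4. The structure map

Define $\eta:Y\to_*(X\wedge Y)^X$ by the following data of the form (2):
$$F(x,y)=x\wedge y,\qquad\lambda_y=\mathsf{gl}_y\cdot\mathsf{gl}_{y_0}^{-1},\qquad\rho_x=\mathsf{gr}_x\cdot\mathsf{gr}_{x_0}^{-1},\qquad\rho_{x_0}=\mathrm{refl}=\lambda_{y_0}.$$
Then $j_x:=\mathrm{ev}_x\circ\eta$ is the map $y\mapsto x\wedge y$, pointed by $\rho_x$. Using Lemma 1, define
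$$\sigma:X\wedge\Omega Y\to_*\Omega(X\wedge Y)\qquad\text{by}\qquad\hat\sigma=\theta\circ\Omega\eta.$$
For $p:\Omega Y$, write $\sigma_p=\hat\sigma(p):X\to_*\Omega(X\wedge Y)$. Thus
$$\sigma(x\wedge p)=\sigma_p(x)=\Omega j_x(p).\tag{3}$$

The maps in (1) are obtained by applying $\pi_{n+i}$ to
$$\sigma\circ(\mathrm{id}\wedge s_i):X\wedge K(A,i)\to_*\Omega\bigl(X\wedge K(A,i+1)\bigr).\tag{4}$$
In [CS] the same maps are written in adjoint form, using suspensions. The appendix checks that the two descriptions agree.

**Naturality.** For pointed maps $u:X\to_*X'$ and $v:Y\to_*Y'$ we have
$$(u\wedge v)\circ j_x=j_{u(x)}\circ v.\tag{5}$$
Indeed, when $u$ and $v$ are pointed by $\mathrm{refl}$, both sides are $y\mapsto u(x)\wedge v(y)$, pointed by $\mathsf{gr}_{u(x)}\cdot\mathsf{gr}_{u(x_0)}^{-1}$. By (3), (5) and Lemma 2,
$$\Omega(u\wedge v)\circ\sigma=\sigma\circ(u\wedge\Omega v),\qquad\Omega(u\wedge v)\circ\sigma_p=\sigma_{\Omega v(p)}\circ u.\tag{6}$$
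Since $s_i$ is natural in $A$, the same check on points shows that (4) is natural in $X$ and $A$. This gives the functoriality of $\tilde H_n$.

**Lemma 4 (the structure map is dual to looping).** *Let $Z$ be a loop space and $f:X\wedge Y\to_*Z$. Then*
$$\widehat{\Omega f\circ\sigma}=\theta\circ\Omega\hat f,\qquad\text{and}\qquad\Omega f\circ\sigma_p=\theta(\Omega\hat f(p))\quad\text{for all }p:\Omega Y.$$

*Proof.* The maps $f\circ j_x$ and $\mathrm{ev}_x\circ\hat f$ both send $y$ to $f(x\wedge y)$, so they are equal by Lemma 2. Hence
$$\Omega f(\Omega j_x(p))=\Omega\mathrm{ev}_x(\Omega\hat f(p))=\theta(\Omega\hat f(p))(x).$$
By (3), both identities therefore hold at every $p$ and $x$. Since $\Omega Z$ and $(\Omega Z)^X$ are loop spaces, Lemma 2 finishes the proof. ∎

## 5. Proof of the theorem

**Lemma 5.** *For $n\ge1$, the map*
$$\kappa:\pi_1(Z^X)\to\operatorname{Hom}(\pi_nX,\pi_{n+1}Z),\qquad[r]\mapsto\pi_n(\theta r),$$
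*is a homomorphism. It is an isomorphism if $X$ is $(n-1)$-connected and $Z$ is an $(n+1)$-type.*

*Proof.* Let $\mu:\Omega Z\times\Omega Z\to_*\Omega Z$ be concatenation. By Lemma 2, $\theta(r\cdot r')=\mu\circ(\theta r,\theta r')$, and $\mu$ restricts to the identity on each factor. So the homomorphism $\pi_n\mu$ is addition, and $\kappa[r\cdot r']=\kappa[r]+\kappa[r']$. The second claim follows from (F1) and from Lemma 3 applied to maps $X\to_*\Omega Z$. ∎

For groups $G,H$ and an abelian group $C$, the universal properties of abelianization and tensor product give
$$\operatorname{Hom}(G^{ab}\otimes H^{ab},C)\cong\operatorname{Hom}\bigl(H,\operatorname{Hom}(G,C)\bigr).\tag{7}$$
So for any pointed $X$ and $Y$, the homomorphism $\kappa\circ\pi_1\eta$ determines a homomorphism
$$h:\pi_n(X)^{ab}\otimes\pi_1(Y)^{ab}\to\pi_{n+1}(X\wedge Y),\qquad h(\alpha\otimes[p])=\pi_n(\sigma_p)(\alpha).$$
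It is natural in $X$ and $Y$ by (6).

**Proposition 6.** *Let $X$ be $(n-1)$-connected and $Y$ be $(m-1)$-connected, with $n,m\ge1$.*

*(a) If $m=1$, then $h$ is an isomorphism.*

*(b) If $m\ge2$, then $\sigma_*:\pi_{n+m-1}(X\wedge\Omega Y)\to\pi_{n+m}(X\wedge Y)$ is an isomorphism.*

*Proof.* Both maps are homomorphisms of abelian groups. So it suffices to show that they induce bijections on $\operatorname{Hom}(-,C)$ for every abelian group $C$.

Put $Z=K(C,n+m)$ and identify $\pi_{n+m}Z$ with $C$. Then $Z$ is a loop space by (F3), and $Z^X$ is an $m$-type by (F2). Since $X\wedge Y$ is $(n+m-1)$-connected, Lemmas 3 and 1 give equivalences
$$\operatorname{Hom}(\pi_{n+m}(X\wedge Y),C)\ \simeq\ (X\wedge Y\to_*Z)\ \simeq\ (Y\to_*Z^X),\tag{8}$$
under which $\pi_{n+m}f$ corresponds to $\hat f$.

(a) Under (7), the composite $\pi_{n+1}f\circ h$ corresponds to $[p]\mapsto\pi_n(\Omega f\circ\sigma_p)$. By Lemma 4, this is $\kappa\circ\pi_1\hat f$. So precomposition with $h$ is identified with
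$$(Y\to_*Z^X)\xrightarrow{\ \pi_1\ }\operatorname{Hom}\bigl(\pi_1Y,\pi_1(Z^X)\bigr)\xrightarrow{\ \kappa\circ-\ }\operatorname{Hom}\bigl(\pi_1Y,\operatorname{Hom}(\pi_nX,C)\bigr).$$
The first map is an equivalence by Lemma 3 with $k=1$. The second is one by Lemma 5.

(b) The argument for (8), applied to $\Omega Y$ and $\Omega Z$, gives
$$\operatorname{Hom}(\pi_{n+m-1}(X\wedge\Omega Y),C)\ \simeq\ \bigl(\Omega Y\to_*(\Omega Z)^X\bigr).$$
By Lemma 4, the composite $\pi_{n+m}f\circ\sigma_*=\pi_{n+m-1}(\Omega f\circ\sigma)$ corresponds to $\theta\circ\Omega\hat f$. So precomposition with $\sigma_*$ is identified with
$$(Y\to_*Z^X)\xrightarrow{\ \Omega\ }\bigl(\Omega Y\to_*\Omega(Z^X)\bigr)\xrightarrow{\ \theta\circ-\ }\bigl(\Omega Y\to_*(\Omega Z)^X\bigr).$$
The first map is an equivalence by Lemma 3 with $k=m\ge2$. The second is one by (F1). ∎

**Proof of the Theorem.** Identify $A$ with $\pi_1K(A,1)$ and take the composite
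$$\pi_n(X)^{ab}\otimes A\xrightarrow{\ h\ }\pi_{n+1}(X\wedge K(A,1))\longrightarrow\tilde H_n(X;A),$$
where the second map is the canonical map to the colimit. Both maps are natural in $X$ and $A$.

Suppose that $X$ is $(n-1)$-connected. Then $h$ is an isomorphism by Proposition 6(a). Each $\mathrm{id}\wedge s_i$ is an equivalence, so Proposition 6(b) with $Y=K(A,i+1)$ shows that every map in (1) is an isomorphism. Hence the map to the colimit is an isomorphism too. ∎

We also recover Theorem S of [CS].

**Corollary 7.** *Let $X$ be pointed and $(n-1)$-connected, and let $Y$ be pointed and $(m-1)$-connected, with $n,m\ge1$. Then $X\wedge Y$ is $(n+m-1)$-connected, and there is a natural isomorphism $\pi_n(X)^{ab}\otimes\pi_m(Y)^{ab}\cong\pi_{n+m}(X\wedge Y)$.*

*Proof.* The connectivity is part of Lemma 1. Since $\pi_mY=\pi_1\Omega^{m-1}Y$, Proposition 6 gives isomorphisms
$$\pi_n(X)^{ab}\otimes\pi_m(Y)^{ab}\xrightarrow{\ h\ }\pi_{n+1}(X\wedge\Omega^{m-1}Y)\xrightarrow{\ \sigma_*\ }\cdots\xrightarrow{\ \sigma_*\ }\pi_{n+m}(X\wedge Y).$$
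They are natural by (6). ∎

## Appendix. Agreement with the definition in [CS]

This appendix only compares definitions and is not used above.

Put $Y=K(A,i)$ and let $e:Y\to_*\Omega\Sigma Y$ be the unit. Let $\bar s:\Sigma Y\to_*K(A,i+1)$ be adjoint to $s_i$, so that $\Omega\bar s\circ e=s_i$. The structure map of [CS, Lemma 2.44 and Definition 3.4] is the adjoint of
$$\Sigma(X\wedge Y)\xrightarrow{\Sigma\tau}\Sigma(Y\wedge X)\xrightarrow{\ c\ }\Sigma Y\wedge X\xrightarrow{\ \tau\ }X\wedge\Sigma Y\xrightarrow{\mathrm{id}\wedge\bar s}X\wedge K(A,i+1).$$
Here $\tau$ swaps the factors and exchanges $\mathsf{gl}$ with $\mathsf{gr}$. The map $c$ is the image of the identity of $Z=\Sigma Y\wedge X$ under
$$\begin{aligned}(\Sigma Y\wedge X\to_*Z)&\simeq(\Sigma Y\to_*Z^X)\simeq(Y\to_*\Omega(Z^X))\\&\simeq(Y\to_*(\Omega Z)^X)\simeq(Y\wedge X\to_*\Omega Z)\simeq(\Sigma(Y\wedge X)\to_*Z).\end{aligned}$$

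Following the identity through this chain shows that the adjoint of $c$ sends $y\wedge x$ to $\Omega j'_x(e(y))$. Here $j'_x$ is the map $t\mapsto t\wedge x$, pointed by $\mathsf{gl}_x\cdot\mathsf{gl}_{x_0}^{-1}$. We have $\tau\circ j'_x=j_x$, and $(\mathrm{id}\wedge\bar s)\circ j_x=j_x\circ\bar s$ by (5). So the structure map of [CS] sends $x\wedge y$ to
$$\Omega(j_x\circ\bar s)(e(y))=\Omega j_x(s_i(y)).$$
By (3), the map (4) takes the same value. The two maps are equal by Lemma 2.
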